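\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\ch}{{\rm ch}}

\title{Induced Forests and the Edge-Density of\\ 4-Critical Graphs of Girth Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a $4$-critical graph of girth at least five on $n$ vertices has at least $\frac{127n-2}{76}$ edges. This raises the coefficient $\frac53$ in the bound of Liu and Postle to $\frac53+\frac1{228}$. It follows that such a graph of Euler genus $g$ has at most $380g-754$ vertices. The proof combines the potential method with a sharp inequality valid for all $4$-critical graphs: if $Z$ induces a forest in $G$, then $|E(G)|\ge |V(G)|+|Z|$.
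\end{abstract}

\section{Introduction}

A graph that needs four colors cannot be very sparse, and one expects it to be denser still if it has no short cycles. A graph is \emph{$4$-critical} if it has no $3$-coloring while each of its proper subgraphs has one. For such graphs in general, the minimum density is known.

\begin{theorem}[Kostochka and Yancey \cite{KY}]\label{KYthm}
Every $4$-critical graph on $n$ vertices has at least $\frac{5n-2}{3}$ edges.
\end{theorem}

Forbidding short cycles improves the additive term.

\begin{theorem}[Liu and Postle \cite{LP}]\label{LPthm}
Every $4$-critical graph of girth at least five on $n$ vertices has at least $\frac{5n+2}{3}$ edges.
\end{theorem}

Moore and Smith-Roberge~\cite{MS} extended Theorem~\ref{LPthm} to triangle-free graphs. In that class little more is possible, since Davies found infinitely many examples with $\frac{5n+4}{3}$ edges (see~\cite{MS}). For girth five, a manuscript of Postle is quoted in~\cite{LP} as showing that the coefficient $\frac53$ can be increased by some unspecified positive amount. Moore~\cite{Moore} notes that this manuscript is not available online, and we have not seen it. We know of no available proof of such an increase, and of no explicit value for it. We give both.

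\begin{theorem}\label{WeakMain}
Every $4$-critical graph $G$ of girth at least five satisfies
$$|E(G)|\ge \frac{127|V(G)|-2}{76}=\Big(\frac53+\frac1{228}\Big)|V(G)|-\frac1{38}.$$
\end{theorem}

Equivalently, $3|E(G)|-5n\ge (n-6)/76$, where $n=|V(G)|$. Theorem~\ref{LPthm} bounds the same quantity by $2$, so our bound is the larger one exactly when $n\ge159$.

Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} proved, by a long topological argument, that $4$-critical graphs of girth at least five and Euler genus $g$ have $O(g)$ vertices. Euler's formula gives such a graph at most $\frac53(n+g-2)$ edges, so Theorem~\ref{WeakMain} yields their result with a small explicit constant.

\begin{corollary}
A $4$-critical graph of girth at least five and Euler genus $g$ has at most $380g-754$ vertices.
\end{corollary}

For $g\le2$ no such graph is that small. This recovers the theorems of Thomassen~\cite{Thom} on the torus and the projective plane, and of Thomas and Walls~\cite{TW} on the Klein bottle.

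Theorem~\ref{WeakMain} is a special case of a bound for all $4$-critical graphs. Let $\tau(G)$ be the least size of a set of vertices meeting every cycle of length at most four in $G$.

\begin{theorem}\label{Main}
If $G$ is $4$-critical, then $127|V(G)|-76|E(G)|-49\tau(G)\le 2$.
\end{theorem}

The proofs in~\cite{LP,MS} bound the size of the components formed by the vertices of degree three, and this requires a study of exceptional graphs. We avoid both steps by means of the following inequality, which appears to be new.

\begin{theorem}\label{Forest}
If $G$ is $4$-critical and $Z\subseteq V(G)$ induces a forest, then
$$|E(G)|\ge |V(G)|+|Z|.$$
\end{theorem}

Equality is attained in every odd wheel. When $Z$ is the set of all vertices of degree three, Theorem~\ref{Forest} follows from a theorem of Stiebitz~\cite{Stiebitz}. Kierstead and Rabern~\cite{KR} proved a bound of a similar kind in terms of independent sets.

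Section 2 proves Theorem~\ref{Forest} in the more general setting needed for our induction, and Section 3 defines the potential. In Section 4 we choose an extremal induced forest in a minimum counterexample and study how the other vertices attach to it. Section 5 shows by discharging that this forest is too large. Section 6 contains an upper bound, a result for large girth and two questions.

\section{Induced forests in critical graphs}

We use the group colorings of Jaeger, Linial, Payan and Tarsi~\cite{JLPT}. These are a special case of correspondence colorings, which Dvo\v{r}\'ak and Postle~\cite{DP} introduced to make vertex identifications possible. Potentials for correspondence colorings of multigraphs appear in~\cite{BCKX}.

\begin{definition}
A \emph{labeled graph} is a multigraph, possibly with loops, in which each edge $f$ has a direction and a label $\lambda(f)\in\mathbb Z_3$. A \emph{coloring} is a map $\phi$ from the vertices to $\mathbb Z_3$ such that $\phi(v)\ne\phi(u)+\lambda(f)$ for each edge $f$ from $u$ to $v$. Thus an edge with one colored end \emph{forbids} exactly one color at its other end. A labeled graph is \emph{critical} if it has no coloring but each proper subgraph has one.
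\end{definition}

A $4$-critical graph with all labels $0$ is critical in this sense. A critical labeled graph is connected. It is either a single vertex with one loop, or loopless with minimum degree at least three. Loops and pairs of parallel edges count as cycles. We write $d(v)$ for the degree of $v$, and $e(S)$ for the number of edges with both ends in $S$.

\begin{definition}
Let $\emptyset\ne S\subseteq V(G)$ and let $\phi$ be a coloring of $G[S]$. Form $G/\phi$ by deleting the edges of $G[S]$ and identifying $S$ to a new vertex $s$. Relabel each edge at $s$ so that, when $s$ has color $0$, it forbids the color that it forbade under $\phi$.
\end{definition}

A coloring $\psi$ of $G/\phi$ gives a coloring of $G$: assign $\phi(v)+\psi(s)$ to each $v\in S$. Now suppose that $G$ is critical and $S\ne V(G)$. Then $\phi$ exists, and $G/\phi$ has a critical subgraph $K$. This subgraph contains $s$, since $G-S$ is colorable. It contains another vertex, since $G/\phi$ has no loops. We call $S'=S\cup(V(K)\setminus\{s\})$ the \emph{extension of $S$ by $K$}. It satisfies
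\begin{equation}\label{ext}
S'\supsetneq S,\qquad |S'|=|S|+|V(K)|-1,\qquad e(S')\ge e(S)+|E(K)|.
\end{equation}
This is the labeled form of the extension used in~\cite{KY,LP}. The next statement contains Theorem~\ref{Forest}.

\begin{theorem}\label{LForest}
If $G$ is a critical labeled graph and $Z\subseteq V(G)$ induces a forest, then $|E(G)|\ge|V(G)|+|Z|$.
\end{theorem}

\begin{proof}
Take a counterexample with the fewest vertices. Write $V=V(G)$ and $q(S)=|S|+|S\cap Z|-e(S)$, so that $q(V)\ge1$. A single vertex with a loop is not a counterexample. Hence $G$ is loopless with minimum degree at least three, and so $Z\ne\emptyset$.

Suppose that $2\le|S|<|V|$ and that $S'$ is the extension of $S$ by $K$. The theorem holds for $K$ and $Z\cap V(K)$, where $s\notin Z$. By~\eqref{ext},
\begin{equation}\label{qext}
q(S')\le q(S)-1.
\end{equation}
The inequality is strict if some edge of $G[S']$ is used in neither $G[S]$ nor $K$. Extending repeatedly until we reach $V$, we obtain
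\begin{equation}\label{qgap}
q(S)\ge2\quad\text{whenever } 2\le|S|<|V|.
\end{equation}

Choose $z\in Z$ of degree at most one in $G[Z]$. There are two edges $zy_1,zy_2$ with $y_1,y_2\notin Z$. If $y_1=y_2$, then $q(\{z,y_1\})\le1$, so $V=\{z,y_1\}$ by~\eqref{qgap}. As $G$ has at least three edges, this gives $q(V)\le0$, a contradiction.

So $S=\{y_1,y_2\}$ has two elements. By~\eqref{qgap} they are nonadjacent and $q(S)=2$. Choose a coloring $\phi$ of $S$ under which $zy_1$ and $zy_2$ forbid the same color at $z$. These edges impose the same constraint in $G/\phi$, so a critical subgraph $K$ of $G/\phi$ uses at most one of them. The extension $S'$ of $S$ by $K$ has $q(S')\le1$ by~\eqref{qext}, and hence $S'=V$ by~\eqref{qgap}. But then $z\in S'$, so~\eqref{qext} is strict and $q(V)\le0$, a contradiction.
\end{proof}

An \emph{exit} of an induced subgraph is an edge with exactly one end in it. We need a standard fact about trees. Its first part is a case of the description of uncolorable degree lists (see~\cite{ERT}), and its second part is the classical parity lemma for $3$-edge-colorings.

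\begin{lemma}\label{Tree}
Let $T$ be an induced tree in a labeled graph $G$. Suppose that its edges have label $0$ and its vertices have degree three in $G$. Take a coloring of $G-V(T)$ that does not extend to $G$, and give each exit of $T$ the color it forbids. Then the edges of $T$ can be colored so that the three edges at each vertex of $T$ have distinct colors. Consequently, the number of exits of each color is congruent to $|V(T)|$ modulo $2$.
\end{lemma}

\begin{proof}
Suppose that two exits at a vertex $v$ have the same color. Then $T$ can be colored greedily in order of decreasing distance from $v$, a contradiction. This settles the case $|V(T)|=1$. Otherwise, give a leaf $v$ the color missing from its two exits and apply induction to $T-v$. For the last statement, count the incidences between $V(T)$ and the edges of one color.
\end{proof}

\section{Potential}

Liu and Postle~\cite{LP} subtract from the potential of~\cite{KY} a term that counts disjoint short cycles. We instead lower the weight of a set of vertices that meets all short cycles and all edges with nonzero labels.

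\begin{definition}
A set $U$ of vertices of a labeled graph $G$ is \emph{admissible} if $G[U]$ has no cycle of length at most four and all its edges have label $0$. The \emph{potential} of $S\subseteq V(G)$ with respect to $U$ is
$$p(S)=78|S|+49|S\cap U|-76e(S).$$
We write $p(G)$ for $p(V(G))$.
\end{definition}

\begin{theorem}\label{LMain}
If $G$ is a critical labeled graph and $U$ is admissible, then $p(G)\le2$.
\end{theorem}

Theorem~\ref{Main} follows on taking all labels to be $0$ and $|U|=|V(G)|-\tau(G)$.

Let $S'$ be the extension of $S$ by $K$. The set $U\cap V(K)$, which does not contain $s$, is admissible in $K$, and we compute $p(K)$ with respect to it. Then~\eqref{ext} gives
\begin{equation}\label{pext}
p(S')\le p(S)+p(K)-78.
\end{equation}

\section{Structure of a Minimum Counterexample}

In this section and the next, $(G,U)$ is a counterexample to Theorem~\ref{LMain} with the fewest vertices. Thus $p(G)\ge3$. A single vertex with a loop has potential $2$, so $G$ is loopless with minimum degree at least three. A vertex of $U$ is \emph{low} if it has degree three in $G$, and \emph{high} otherwise. Vertices outside $U$ are neither.

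\begin{claim}\label{Gap}
Every nonempty $S\subseteq V(G)$ has $p(S)\ge3$.
\end{claim}

\begin{proof}
Let $S$ be a maximal nonempty set with $p(S)\le2$. Then $2\le|S|<|V(G)|$. By~\eqref{pext} and the minimality of $G$, an extension of $S$ has smaller potential, contrary to the choice of $S$.
\end{proof}

The next claim adapts the reduction in~\cite{LP} that replaces a cycle of vertices of degree three by an edge between two of its neighbors.

\begin{claim}\label{NAE}
There is no set $R\subseteq U$ with $R\ne V(G)$ such that
\begin{enumerate}
\item $|R|\ge5$ and at least $2|R|$ edges have an end in $R$, and
\item every coloring of $G-R$ under which the exits of $G[R]$ do not all forbid the same color extends to $G$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that $R$ is such a set. Fix an exit $f$ of $G[R]$, with end $x\notin R$. Let $p'$ be the potential with respect to $U\setminus\{x\}$. Then $p'(\{x\})=78$, so we may choose a maximal set $S\subseteq V(G)\setminus R$ with $x\in S$ and $p'(S)\le78$.

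Suppose that some exit $f'$ has an end $x'\notin R\cup S$. Take a coloring $\phi$ of $G[S]$. Add to $(G-R)/\phi$ an edge $sx'$, labeled so that it is satisfied exactly when $f$ and $f'$ forbid different colors in the corresponding coloring of $G-R$. By the second condition, the resulting graph has no coloring. Let $K$ be a critical subgraph of it. As before, $K$ contains $s$ and another vertex, and $p(K)\le2$ by the minimality of $G$. At most one edge of $K$ does not come from $G$. Hence $S'=S\cup(V(K)\setminus\{s\})$ satisfies
$$p'(S')\le p'(S)+p(K)-78+76\le78,$$
contrary to the maximality of $S$.

So every exit of $G[R]$ has an end in $S$. As $p(S)\le p'(S)+49\le127$, we get
$$p(S\cup R)\le127+127|R|-152|R|\le2.$$
This contradicts Claim~\ref{Gap}.
\end{proof}

\begin{claim}\label{Acyclic}
The low vertices induce a forest.
\end{claim}

\begin{proof}
Otherwise let $R$ be the vertex set of a shortest cycle of low vertices. This cycle is induced, has length at least five, and has one exit at each vertex. A cycle can be colored from lists of size two unless all the lists are equal. Thus $R$ contradicts Claim~\ref{NAE}.
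\end{proof}

\begin{definition}
An \emph{$H$-gadget} is an induced subgraph of $G[U]$ consisting of six low vertices $c,c',u,u',v,v'$, two vertices $y,y'$ of degree four in $G$, and the edges
$$cc',\ cu,\ cu',\ c'v,\ c'v',\ yu,\ yv,\ y'u',\ y'v',\ yy'.$$
\end{definition}

\begin{claim}\label{Gadget}
$G$ contains no $H$-gadget.
\end{claim}

\begin{proof}
Let $R$ be the vertex set of an $H$-gadget. Each of $u,u',v,v',y,y'$ has one exit, so $16=2|R|$ edges meet $R$. It suffices to check the second condition of Claim~\ref{NAE}. Take a coloring of $G-R$ that does not extend. It leaves a list $L$ of two colors at each of these six vertices.

If some $\alpha\in L(y)$ is not in $L(u)$, color $y$ with $\alpha$ and then color $y'$. Now two edges forbid $\alpha$ at $u$, so the coloring extends by Lemma~\ref{Tree}. Therefore, by symmetry, $L(u)=L(v)=L(y)$ and $L(u')=L(v')=L(y')$. If $L(y)=\{\alpha,\beta\}$ and $L(y')=\{\alpha,\gamma\}$ with $\beta\ne\gamma$, we can color $u,u',v,v'$ with $\alpha$, color $y,c$ with $\beta$, and color $y',c'$ with $\gamma$. So all six lists are equal, as required.
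\end{proof}

We now choose the forest. Give each low vertex weight $2$ and each high vertex weight $1$. Among the sets $Z\subseteq U$ that induce a forest, choose one of maximum weight and, subject to that, of maximum size. Let $Y=U\setminus Z$. From now on a \emph{tree} means a component of $G[Z]$. A tree is \emph{light} if all its vertices are low, and \emph{heavy} otherwise.

\begin{claim}\label{Exchange}
\begin{enumerate}
\item[(a)] Every vertex of $Y$ has at least two neighbors in some tree.
\item[(b)] Every low vertex of $Y$ has all three neighbors in one tree.
\item[(c)] If $\ell$ low vertices of $Y$ have their neighbors in a tree $T$, then $T$ has at least $2\ell$ high vertices.
\item[(d)] No vertex of $Y$ of degree four has exactly three neighbors in a light tree.
\end{enumerate}
\end{claim}

\begin{proof}
A vertex violating (a) could be added to $Z$. If $y$ violates (b), then $G[Z\cup\{y\}]$ has exactly one cycle. This cycle has a high vertex by Claim~\ref{Acyclic}, and exchanging that vertex for $y$ increases the weight of $Z$.

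For (c), exchange all the high vertices of $T$ for the $\ell$ low vertices. The result induces a forest by Claim~\ref{Acyclic}, so its weight is at most that of $Z$.

Suppose that $y$ and $T$ violate (d). A coloring of $G-V(T)-y$ leaves two colors $\alpha,\beta$ available at $y$. The numbers of exits of $T$ that forbid $\alpha$ under these two choices differ by three. By the parity statement in Lemma~\ref{Tree}, one of the choices extends to $G$, a contradiction.
\end{proof}

\begin{definition}
Let $y\in Y$ have degree four. By Claim~\ref{Exchange}(a), it is of exactly one of the following types.
\begin{itemize}
\item It is \emph{triple} if it has exactly three neighbors in some tree.
\item It is \emph{even} if it has four neighbors in one tree, or two in each of two trees.
\item It is \emph{simple} if it has exactly two neighbors in one tree, called its \emph{home}, and at most one in every other tree.
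\end{itemize}
Let $y$ be simple. Its two edges to its home are \emph{home edges}, and its edges to other trees are \emph{links}. Let $P_y$ be the path in its home that joins its two neighbors there. Two simple vertices $y,y'$ \emph{cross} if $P_y$ and $P_{y'}$ share a vertex. A simple vertex is \emph{tied} if it crosses another simple vertex not adjacent to it, and \emph{loose} otherwise.
\end{definition}

Since $U$ is admissible, each path $P_y$ has at least four vertices.

\begin{claim}\label{Cross}
If two nonadjacent simple vertices cross, then they have links to a common tree. In particular, every tied vertex has a link.
\end{claim}

\begin{proof}
Suppose that $y,y'$ violate the claim, and let $T$ be their home. Their links are cut-edges of $G[Z\cup\{y,y'\}]$. So the only cycles of this graph are the cycle formed by $y$ and $P_y$, the cycle formed by $y'$ and $P_{y'}$, and possibly their symmetric difference. Let $u$ be an end of the subpath $P_y\cap P_{y'}$ of $T$. All these cycles contain $u$. Hence $(Z\setminus\{u\})\cup\{y,y'\}$ induces a forest. It weighs at least as much as $Z$ and is larger, a contradiction.
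\end{proof}

\begin{definition}
An exit of a tree is \emph{foreign} if it is not a home edge. The \emph{anchors} of a loose vertex $y$ are the two vertices of $P_y$ adjacent to its ends. A \emph{twin leaf} is a vertex of a light tree incident with two home edges. It is necessarily a leaf of that tree, and its neighbor in the tree is a \emph{stem}.
\end{definition}

The two simple vertices at a twin leaf are nonadjacent and cross, so both are tied.

Whenever a tree $T$ is under discussion, we use the following notation. Let $t=|V(T)|$ and $h=\sum_{v\in V(T)}(d(v)-3)$. Let $a$ and $b$ be the numbers of tied and of loose vertices with home $T$, and let $w$ be the number of foreign exits. Counting the exits of $T$ gives
\begin{equation}\label{exits}
t+h+2=w+2a+2b.
\end{equation}

\begin{claim}\label{Load}
Let $T$ be a tree.
\begin{enumerate}
\item[(a)] Each vertex of $T$ is an anchor of at most two loose vertices. No anchor is incident with a home edge, and no stem lies on the path of a loose vertex.
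\item[(b)] $2a+6b\le2t+h$.
\item[(c)] If $T$ is light and $a>0$, then $b-a\le w-3$.
\end{enumerate}
\end{claim}

\begin{proof}
A loose vertex $y$ is adjacent to every simple vertex that crosses it. As $G[U]$ has no triangle, each vertex of $T$ lies on the paths of at most two loose vertices, and an end of $P_y$ is incident with only one home edge. As $G[U]$ has no $4$-cycle, an anchor of $y$ is incident with no home edge. For the same reason, $y$ cannot cross both simple vertices at a twin leaf. This proves (a).

Let each tied vertex put a load of $1$ on each end of its path. Let each loose vertex put a load of $2$ on each end of its path and $1$ on each anchor. The total load is $2a+6b$. By the previous paragraph, a vertex loaded by a loose vertex has load at most $2$. The load of any other loaded vertex is its number of home edges, and such a vertex also has a neighbor in $T$. So every $v\in V(T)$ has load at most $d(v)-1$, and (b) follows.

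For (c), consider an end of the path of a tied vertex. Either it has load $1$, or it is a twin leaf. In the latter case its stem has two neighbors in $T$ and lies on the path of no loose vertex, so the stem has load at most $1$. In both cases $2a+6b<2t$. Now use~\eqref{exits} with $h=0$.
\end{proof}

\begin{definition}
Let $T$ be a light tree. Two simple vertices $y,y'$ with home $T$ form a \emph{key pair} if either
\begin{enumerate}
\item[(i)] they are adjacent to the same twin leaf, or
\item[(ii)] $y$ is adjacent to a leaf $u_1$ of $T$ whose other exit is foreign, and $y'$ is adjacent to the neighbor $u_2$ of $u_1$ in $T$.
\end{enumerate}
The pair is \emph{crossed} by a third simple vertex $y''$ if $y''$ crosses both $y$ and $y'$.
\end{definition}

\begin{claim}\label{Key}
If a key pair $y,y'$ is crossed by $y''$, then one of $y,y'$ is nonadjacent to $y''$ and has a link to a heavy tree to which $y''$ also has a link. In particular, that vertex and $y''$ are both tied.
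\end{claim}

\begin{proof}
Suppose not, and let $T$ be the common home. By Claim~\ref{Cross}, each of $y,y'$ either is adjacent to $y''$ or has a link to a light tree to which $y''$ has a link. Let $A$ consist of $y''$ and the vertices of the light trees to which $y''$ has a link. Then $G[A]$ is connected, and each of $y,y'$ has a neighbor in $A$.

Color $G-(V(T)\cup A\cup\{y,y'\})$. Each of $y,y'$ has at most one edge to a colored vertex, and so has at least two available colors. They are nonadjacent because $U$ is admissible. In case (i), give them the same color. In case (ii), the foreign exit at $u_1$ already forbids a color $\alpha$. If $\alpha$ is available at $y$, use it there and give $y'$ any available color. Otherwise, give $y'$ an available color $\beta\ne\alpha$ and give $y$ the third color.

Next color $A$ greedily, in order of decreasing distance from $y''$ in $G[A]$. Each vertex other than $y''$ is low and has an uncolored neighbor when its turn comes. The vertex $y''$ has degree four and two uncolored neighbors in $T$. So this succeeds, and we have a coloring of $G-V(T)$.

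The edge-coloring of Lemma~\ref{Tree} cannot exist. Indeed, either two exits at one vertex have the same color, or the edge $u_1u_2$ is forced to have the color $\beta$ of the exit $u_2y'$. So $G$ has a coloring, a contradiction.
\end{proof}

\section{Discharging}

We now show that $Y$ is small, and deduce Theorem~\ref{LMain}.

\begin{definition}
The \emph{charge} of a vertex $v\in U$ is
$$\ch(v)=\begin{cases}12+38(d(v)-3)&\text{if } v\in Z,\\ 12+38(d(v)-3)-76&\text{if } v\in Y.\end{cases}$$
The charge of a tree is the sum $12t+38h$ of the charges of its vertices.
\end{definition}

A vertex of $Y$ has charge $-64$ if it is low, $-26$ if it has degree four, and positive charge otherwise.

\begin{definition}[Discharging Rules]
Vertices of $Y$ take charge from trees as follows.
\begin{enumerate}
\item A low vertex takes $64$ from the tree containing its neighbors.
\item A triple vertex takes $26$ from the tree containing three of its neighbors.
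\item An even vertex takes $\frac{13}2$ along each of its edges.
\item A loose vertex takes $26$ from its home.
\item A tied vertex takes $4$ along each link to a light tree and $10$ along each link to a heavy tree. It takes from its home the amount needed to bring the total to $26$.
\end{enumerate}
We write $\ch^*$ for the resulting charge.
\end{definition}

Every $y\in Y$ has $\ch^*(y)\ge0$. For a tied vertex $y$, write the amount it takes from its home as $22-x(y)$. By Claim~\ref{Cross}, $x(y)\ge0$. If $y$ has a link to a heavy tree, then $x(y)\ge6$. If it also has a second link, then $x(y)\ge10$.

\begin{claim}\label{Heavy}
If $T$ is a heavy tree, then $\ch^*(T)\ge0$.
\end{claim}

\begin{proof}
Let $\ell$ be the number of low vertices of $Y$ with their neighbors in $T$. The tree gives away at most $10$ per exit, together with a further $2$ for each tied vertex with home $T$, $6$ for each loose vertex with home $T$, and $34$ for each of the $\ell$ low vertices. By~\eqref{exits} and Claim~\ref{Load}(b),
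$$\ch^*(T)\ge12t+38h-10(t+h+2)-(2t+h)-34\ell=27h-34\ell-20.$$
We have $h\ge1$, and $h\ge2\ell$ by Claim~\ref{Exchange}(c). So the right side is at least $7$ if $\ell=0$, and at least $20\ell-20\ge0$ otherwise.
\end{proof}

\begin{claim}\label{Light}
If $T$ is a light tree, then $\ch^*(T)\ge0$.
\end{claim}

\begin{proof}
By Claim~\ref{Exchange}(c) and (d), $T$ gives nothing under rules 1 and 2. Let the \emph{saving} of a foreign exit be $12$ minus the charge sent along it. An exit to an even vertex saves $\frac{11}2$, and every other foreign exit saves at least $8$. Let $\sigma$ be the total saving, and let $X$ be the sum of $x(y)$ over the tied vertices with home $T$. Since $t=w+2a+2b-2$ by~\eqref{exits},
\begin{equation}\label{final}
\ch^*(T)=\sigma+X+2(a-b)-24.
\end{equation}

Under any coloring of $G-V(T)$, the home edges and the exits to even vertices fall into pairs that forbid the same color. The parity statement in Lemma~\ref{Tree} therefore shows that
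\begin{equation}\label{parity}
\text{the number of foreign exits not going to even vertices is not one.}
\end{equation}
In particular, $w\ne1$.

\medskip\noindent\emph{Case 1: $w=0$.} Here $t\ge4$ and every leaf is a twin leaf. So $a>0$, and $a-b\ge3$ by Claim~\ref{Load}(c). By~\eqref{final} it suffices to show that $X\ge18$. Let $u_1u_2u_3\ldots$ be a longest path in $T$, and let $y,y'$ be the key pair at $u_1$. The third edge at $u_2$ either goes to another leaf or is a home edge.

Suppose that it goes to another leaf. The two simple vertices at that leaf are distinct from $y,y'$, since $G[U]$ has no $4$-cycle, and each crosses the pair $y,y'$. By Claim~\ref{Key}, both of them and one of $y,y'$ have links to heavy trees. Thus $X\ge18$.

Suppose that it is a home edge $u_2y''$. Then $y,y',y''$ are distinct, pairwise nonadjacent and pairwise crossing. By Claim~\ref{Key} and symmetry, we may assume that $y$ and $y''$ have links to a heavy tree $T'$. If $y'$ also has a link to $T'$, then $X\ge18$. If not, then Claim~\ref{Cross} gives each of $y,y''$ a second link, and $X\ge20$.

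\medskip\noindent\emph{Case 2: $w\ge2$ and some key pair with home $T$ is crossed.} By Claim~\ref{Key}, $a>0$ and $X\ge12$. By~\eqref{final} and Claim~\ref{Load}(c),
$$\ch^*(T)\ge\tfrac{11}2w+12-2(w-3)-24=\tfrac72w-6>0.$$

\medskip\noindent\emph{Case 3: $w\ge2$ and no key pair with home $T$ is crossed.} Then no stem is incident with a home edge or adjacent to two twin leaves. So if there are $k$ twin leaves, there are $k$ stems, and a further $2a+2b-k$ vertices are incident with home edges. Call the remaining vertices of $T$ \emph{spare}. Their number is $t-2a-2b=w-2$. By Claim~\ref{Load}(a), each loose vertex has two spare anchors, and each spare vertex is an anchor at most twice. Hence
\begin{equation}\label{loose}
b\le w-2,\qquad\text{and}\qquad b=0\ \text{ if } w\le3.
\end{equation}

We first show that $w\ne2$. Suppose that $w=2$, so that no vertex is spare. Every vertex of $T$ other than a twin leaf then has exactly one home edge or exactly one adjacent twin leaf, and not both. Deleting the twin leaves therefore leaves a path $u_1\ldots u_m$. Say that a simple vertex with home $T$ is \emph{attached} at $u_i$ if it is adjacent to $u_i$ or to a twin leaf with stem $u_i$. Each such vertex $y$ is attached at two different $u_i$, and $P_y$ contains the subpath between them. In particular $m\ge2$. Using that $G[U]$ has no cycle of length at most four, we find a crossed key pair in each of three situations.
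\begin{itemize}
\item $u_1$ is a stem. The paths of the key pair $y,y'$ attached at $u_1$ contain $u_2$. Neither $y$ nor $y'$ is adjacent to $u_2$, and they cannot both be adjacent to a second twin leaf. So a third vertex is attached at $u_2$, and it crosses the pair.
\item $u_2$ is a stem and $u_1$ is not. The vertex attached at $u_1$ does not belong to the key pair attached at $u_2$, and it crosses that pair.
\item Neither is a stem. The vertices $y,y'$ attached at $u_1,u_2$ form a key pair of type (ii), and their paths contain $u_3$. Now $y'$ is not attached at $u_3$, and $y$ can be attached there only through a twin leaf. So a third vertex is attached at $u_3$, and it crosses the pair.
\end{itemize}
Each of these contradicts the assumption of Case 3. So $w\ge3$.

If $w=3$, then no exit goes to an even vertex, by~\eqref{parity}. Thus $\sigma\ge24$, and $\ch^*(T)\ge0$ by~\eqref{final} and~\eqref{loose}.

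Next let $w=4$. Suppose that there are two loose vertices $y,y'$ with home $T$. Both have the two spare vertices $c,c'$ as their anchors, so they cross and are adjacent. A vertex of $T$ strictly between $c$ and $c'$ would be neither spare nor a stem, and so would be incident with a home edge. The simple vertex on that edge would cross $y$ and $y'$, and would form a triangle with them. Hence $c$ and $c'$ are adjacent. But then $y$, $y'$, $P_y$ and $P_{y'}$ form an $H$-gadget, contrary to Claim~\ref{Gadget}. Therefore $b\le1$.

Still with $w=4$, if at most two exits go to even vertices, then $\sigma\ge27$ and $\ch^*(T)\ge1$. Otherwise all four foreign exits do, and $\sigma=22$. Two neighbors in $T$ of an even vertex are at distance at least three in $T$, so $t=2(a+b)+2\ge4$. If $t=4$, then $T$ is a path whose two ends are adjacent both to an even vertex and to a simple vertex, which gives a $4$-cycle. So $a+b\ge2$, and hence $a\ge1$. A tied vertex crosses another tied vertex, so in fact $a\ge2$. Thus $\ch^*(T)\ge22+2-24=0$.

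If $w=5$, then some foreign exit does not go to an even vertex. So $\sigma\ge30$ and $b\le3$, which gives $\ch^*(T)\ge0$. Finally, if $w\ge6$, then
$$\ch^*(T)\ge\tfrac{11}2w-2(w-2)-24=\tfrac72w-20>0.$$
This completes Case 3.
\end{proof}

Write $n=|V(G)|$ and $e=|E(G)|$. By Claims~\ref{Heavy} and~\ref{Light}, the total charge is nonnegative. Since $G$ has minimum degree at least three, this gives
$$76|Y|\le12|U|+38\sum_{v\in U}(d(v)-3)\le12|U|+38(2e-3n).$$
On the other hand, Theorem~\ref{LForest} gives $e\ge n+|U|-|Y|$. Together these yield
$$76e\ge76n+64|U|-38(2e-3n),$$
that is, $76e\ge95n+32|U|$. Therefore
$$p(G)=78n+49|U|-76e\le17(|U|-n)\le0,$$
contrary to $p(G)\ge3$. Theorem~\ref{LMain} follows, and with it Theorems~\ref{Main} and~\ref{WeakMain}.

\section{Concluding remarks}

We do not expect $\frac{127}{76}$ to be the best coefficient. A construction in the style of Gallai's sparse critical graphs~\cite{Gallai} shows that it cannot be raised above $\frac95$.

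\begin{proposition}\label{Upper}
There are infinitely many $4$-critical graphs $G$ of girth five with $|E(G)|=\frac95|V(G)|+O(1)$.
\end{proposition}

\begin{proof}
Fix a $4$-critical graph $F$ of girth at least five and an edge $xy$ of $F$. In $F-xy$, the vertices $x$ and $y$ are at distance at least four and agree in every $3$-coloring. Glue nine copies of $F-xy$ in series. The result is a $3$-colorable graph $B$ with ten \emph{terminals}, which are pairwise at distance at least four and agree in every $3$-coloring.

Take $k$ disjoint $5$-cycles and join consecutive ones by $k-1$ disjoint edges, forming a graph $C$. Join each of the $3k+2$ vertices of degree two in $C$ to one terminal, so that vertices within distance two in $C$ use different terminals. This can be done greedily, and the resulting graph has girth five. In a $3$-coloring of it, each of the $k$ cycles would use the color of the terminals on an end of a joining edge. This is impossible, as there are only $k-1$ joining edges.

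A $4$-critical subgraph must meet $C$. As it has minimum degree at least three, it contains all $5k$ vertices of $C$ and all $9k+1$ edges that meet them. The rest of it lies in the fixed graph $B$.
\end{proof}

\begin{question}
Does every $4$-critical graph of girth at least five on $n$ vertices have at least $\frac95n-O(1)$ edges?
\end{question}

For large girth, Theorem~\ref{Forest} gives a better coefficient directly, through a greedy argument like that of Alon, Kahn and Seymour~\cite{AKS}.

\begin{proposition}
A $4$-critical graph of girth at least $g$ on $n$ vertices has at least $\big(\frac{22}{13}-\frac{10}{13(g-1)}\big)n$ edges.
\end{proposition}

\begin{proof}
Let $\mu(d)=\max\{0,1-\frac3{d+1}\}$. We show by induction that the cycles of any graph $H$ of girth at least $g$ can be met by at most $\sum_{v\in V(H)}\big(\mu(d_H(v))+\frac1{g-1}\big)$ vertices. Vertices of degree at most one may be deleted, so assume there are none. Select a vertex $v$ of maximum degree $d$. Delete $v$ and all vertices of degree two that can be reached from $v$ through vertices of degree two; these lie on no cycle of $H-v$. It suffices to show that the sum drops by at least $1$.

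If some cycle through $v$ has at most one other vertex of degree at least three, then at least $g-1$ vertices were deleted, which is enough. Otherwise $d\ge3$, and $d$ distinct vertices of degree between $3$ and $d$ each lose an edge. The sum then drops by at least $\mu(d)+d\cdot\frac3{d(d+1)}=1$.

Now $\mu(d)\le\frac14+\frac3{20}(d-3)$ for $d\ge3$. So for a $4$-critical graph with $e$ edges, Theorem~\ref{Forest} gives $2n-e\le\frac n4+\frac3{20}(2e-3n)+\frac n{g-1}$. This rearranges to the stated bound.
\end{proof}

Finally, we do not know whether forests are the right class in Theorem~\ref{Forest}.

\begin{question}
Does $|E(G)|\ge|V(G)|+|Z|$ hold whenever $G$ is $4$-critical and $G[Z]$ is bipartite?
\end{question}

A positive answer would contain the theorem of Kostochka and Reiniger~\cite{KRei} that an $n$-vertex $4$-critical graph obtained by adding a matching of size three to a bipartite graph has at least $2n-3$ edges.

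\end{document}
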